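\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_{3}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\e}{\mathbf{e}}

\title{Non rigid algebraic $\Z^{d}$-actions from the parallelogram law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhattacharya showed that for $d\ge 8$ a mixing algebraic $\Z^{d}$-action
of zero entropy can commute with a measure preserving homeomorphism which
is not affine. We give a short self-contained proof, valid for all
$d\ge 3$, based on the parallelogram law modulo $3$.
\end{abstract}

\section{Introduction}

Let $X$ be a compact abelian group with Haar probability measure
$\lambda_{X}$. A homomorphism $\alpha$ from $\Z^{d}$ to the group of
continuous automorphisms of $X$ is called an {\it algebraic
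$\Z^{d}$-action}. It is {\it mixing\/} if for all
$\phi,\psi\in L^{2}(\lambda_{X})$,
\begin{equation}\label{mixing}
\int \phi\cdot(\psi\circ\alpha(\n))\,d\lambda_{X}\longrightarrow
\int\phi\,d\lambda_{X}\int\psi\,d\lambda_{X}
\quad\mbox{as } \n\to\infty .
\end{equation}
A map between compact abelian groups is {\it affine\/} if it agrees
almost everywhere with a continuous surjective homomorphism followed by a
translation.

For $d>1$, measurable conjugacies between irreducible, expansive and
mixing algebraic $\Z^{d}$-actions are always affine (see \cite{KKS} and
\cite{KS}). Schmidt conjectured that mixing and zero entropy alone should
force this conclusion (\cite{Sc2}, Conjecture 3.5). Bhattacharya refuted
the conjecture by proving the following theorem for $d\ge 8$
(\cite{B1}, Theorem 1.1).

\begin{theorem}\label{th}
Let $d\ge 3$. Then some compact zero dimensional abelian group $X$ carries
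an algebraic $\Z^{d}$-action $\alpha$ and a homeomorphism $f:X\to X$ with
the following properties.
\begin{enumerate}
\item The action $\alpha$ is mixing and has zero entropy.
\item The map $f$ commutes with $\alpha$, preserves $\lambda_{X}$, and is
not affine.
\end{enumerate}
\end{theorem}

The journal version \cite{B2} also exhibits actions which are measurably
but not algebraically conjugate, a refinement we do not treat. Further
examples were given by Bhattacharya and Schmidt \cite{BS}. As we recall
that paper, which we have not been able to consult, its examples come from
coordinatewise products and already reach $d=3$. We therefore make no
claim that the range of $d$ is new. The theorem is false for $d=2$, as a
consequence of \cite{B3}, Theorem 1.1.

The purpose of this note is to simplify the proof. We keep the basic idea
of \cite{B1}, which is to find two groups of configurations such that
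coordinatewise multiplication sends the first into the second, and to take
for $f$ the resulting shear. In \cite{B1} these groups come from a doubly
even binary code. Their dynamics is studied through a non-degeneracy
property of the code, a primality lemma, a family of specialization
homomorphisms, and general algebraic criteria for mixing and zero entropy.
None of this is needed if one works modulo $3$ and starts from the identity
\begin{equation}\label{par}
a^{2}+b^{2}+(a+b)^{2}+(a-b)^{2}=3a^{2}+3b^{2}=0\qquad (a,b\in\F),
\end{equation}
known in coding theory as the self orthogonality of the tetracode. The two
groups are then defined by three linear recurrences in all. Mixing follows
from unique factorization, and zero entropy from counting patterns in a
cube. Beyond this we use only Pontryagin duality and basic ergodic theory.

\section{Ternary Markov subgroups}

Fix $d\ge 3$, and let $\e_{1},\ldots,\e_{d}$ be the standard basis of
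$\Z^{d}$. The group $\Omega=\F^{\Z^{d}}$ is compact and zero dimensional,
and $\Z^{d}$ acts on it by the shifts $S(\n)(x)(\m)=x(\m+\n)$. Let $H$ be
the set of $x\in\Omega$ such that for all $\n\in\Z^{d}$,
\begin{equation}\label{H}
x(\n+\e_{2})=x(\n+\e_{1})+x(\n),\qquad
x(\n+\e_{3})=x(\n+\e_{1})-x(\n).
\end{equation}
Let $K$ be the set of $y\in\Omega$ such that for all $\n\in\Z^{d}$,
\begin{equation}\label{K}
y(\n)+y(\n+\e_{1})+y(\n+\e_{2})+y(\n+\e_{3})=0.
\end{equation}
Both are {\it Markov subgroups}, that is, closed shift invariant subgroups
of $\Omega$. They are variants of Ledrappier's example \cite{L}, and the
two lemmas below are proved by the usual arguments for such groups
(cf.\ \cite{Sc1}).

\begin{lemma}\label{mix}
The groups $H$ and $K$ are non-zero, and the actions $(H,S)$ and $(K,S)$
are mixing.
\end{lemma}
{\bf Proof.}
Let $R=\F[u_{1}^{\pm1},\ldots,u_{d}^{\pm1}]$ and write
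$u^{\n}=u_{1}^{n_{1}}\cdots u_{d}^{n_{d}}$. We identify $R$ with the
character group of $\Omega$ by attaching to $p=\sum p_{\m}u^{\m}$ the
character
$$\chi_{p}(x)=\exp\Big(\frac{2\pi i}{3}\sum p_{\m}\,x(\m)\Big).$$
Note that $\chi_{p}\circ S(\n)=\chi_{u^{\n}p}$. Equations (\ref{H}) and
(\ref{K}) say that $H$ and $K$ are the annihilators of the ideals
$$I=(u_{2}-u_{1}-1,\ u_{3}-u_{1}+1),\qquad J=(1+u_{1}+u_{2}+u_{3}).$$
By duality, the character groups of $H$ and $K$ are $R/I$ and $R/J$.

Let $A$ be either of these two rings. The relations serve only to eliminate
variables: $u_{2}$ and $u_{3}$ in the first case, and $u_{3}$ in the
second. Since localization commutes with taking quotients, it follows that
$A=P[g_{1}^{-1},\ldots,g_{d}^{-1}]$, where $P$ is the polynomial ring over
$\F$ in the remaining variables and $g_{i}\in P$ is the image of $u_{i}$.
Explicitly, $g_{i}=u_{i}$ for $i>3$, and
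$$(g_{1},g_{2},g_{3})=
\begin{cases}
(u_{1},\ u_{1}+1,\ u_{1}-1) & \mbox{for } H,\\
(u_{1},\ u_{2},\ -1-u_{1}-u_{2}) & \mbox{for } K.
\end{cases}$$
Thus $A$ is an integral domain. In particular $A\ne 0$, so $H$ and $K$ are
non-zero.

In both cases the $g_{i}$ are pairwise non-proportional polynomials of
degree one. By unique factorization in $P$, the elements
$g^{\n}=g_{1}^{n_{1}}\cdots g_{d}^{n_{d}}$, $\n\in\Z^{d}$, are distinct.
So if $p,q\in A$ are not both zero, then $p+g^{\n}q=0$ for at most one
$\n$. For every other $\n$ the character
$$\chi_{p}\cdot(\chi_{q}\circ S(\n))=\chi_{p+g^{\n}q}$$
is non-trivial and has integral zero. This proves (\ref{mixing}) for
$\phi=\chi_{p}$ and $\psi=\chi_{q}$, the case $p=q=0$ being trivial. As
characters span a dense subspace of $L^{2}$, (\ref{mixing}) holds for all
$\phi$ and $\psi$.
\hfill$\Box$

\begin{lemma}\label{ent}
The action $(H,S)\times(K,S)$ has zero entropy.
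\end{lemma}
{\bf Proof.}
We regard $H\times K$ as a subshift on the alphabet $\F\times\F$. By
(\ref{H}) and (\ref{K}), the symbol at $\n+\e_{3}$ is a function of the
symbols at $\n$, $\n+\e_{1}$ and $\n+\e_{2}$. Induction on the third
coordinate shows that a pattern occurring on the cube $\{1,\ldots,N\}^{d}$
is determined by its restriction to the three faces $n_{1}=N$, $n_{2}=N$
and $n_{3}=1$. Hence at most $9^{3N^{d-1}}$ patterns occur. The entropy,
whether topological or with respect to Haar measure, is therefore at most
$\lim_{N\to\infty}N^{-d}\cdot 3N^{d-1}\log 9=0$.
\hfill$\Box$

\section{A non rigid action}

{\bf Proof of Theorem \ref{th}.}
Put $(X,\alpha)=(H,S)\times(K,S)$. The group $X$ is compact, abelian and
zero dimensional. A product of two mixing actions is mixing, so the first
assertion follows from Lemmas \ref{mix} and \ref{ent}.

For $x\in H$ define $x^{2}\in\Omega$ by $x^{2}(\n)=x(\n)^{2}$. If
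$a=x(\n+\e_{1})$ and $b=x(\n)$, then $x(\n+\e_{2})=a+b$ and
$x(\n+\e_{3})=a-b$. So (\ref{par}) says exactly that $x^{2}$ satisfies
(\ref{K}), that is, $x^{2}\in K$. We may therefore define $f:X\to X$ by
$$f(x,y)=(x,\ y+x^{2}).$$
This map is continuous, commutes with $\alpha$, and has the continuous
inverse $(x,y)\mapsto(x,y-x^{2})$. It acts on each fibre $\{x\}\times K$
by a translation, so it preserves
$\lambda_{X}=\lambda_{H}\times\lambda_{K}$ by Fubini's theorem.

Suppose that $f$ is affine. As $\lambda_{X}$ has full support, continuous
maps which agree almost everywhere are equal. Since $f(0,0)=(0,0)$, the
map $f$ must then be a homomorphism. But by Lemma \ref{mix} there is a
non-zero $x\in H$, and for this $x$ we have
$$f(x,0)+f(-x,0)=(0,\,2x^{2})\ne(0,0).$$
Hence $f$ is not affine.
\hfill$\Box$

\end{document}
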